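\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\M}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}
\title{The finite groups that must occur over a nonrigid field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a field $F$ of characteristic not $2$ is nonrigid if and only if it realizes as Galois groups either all finite $2$-groups generated by an involution and one further element, or all finite $2$-groups generated by three involutions. The number of square classes of $F$ is arbitrary. The result is best possible: it determines every family of finite groups of which each nonrigid field realizes a member.
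\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a field of characteristic not $2$. Gao, Leep, Min\'a\v c and Smith proved that $F$ is nonrigid exactly when one of two groups $G_1$, $G_2$, of orders $32$ and $64$, is a Galois group over $F$ ([GLMS], Theorem 5.1). These groups are quotients, respectively, of the free pro-$2$ products
\[ A=\Z_2*\Z/2\Z,\qquad W=\Z/2\Z*\Z/2\Z*\Z/2\Z. \]
Our goal is to find all the groups that can take their place. We show that a nonrigid field realizes \emph{every} finite quotient of $A$ or \emph{every} finite quotient of $W$ (Theorem 7.1). Since $A$ and $W$ are absolute Galois groups of nonrigid fields, no other family of groups is forced to occur (Corollary 7.2).

Earlier criteria for rigidity use quotients of bounded size ([LS], and [CMQ] for odd primes). The infinite families of automatic realizations in [MSS] and [S] consist of metabelian groups, while the groups obtained here have unbounded derived length. When $F$ has finitely many square classes, our theorem can also be deduced from Pstragowski's recent proof of the elementary type conjecture [P]. That result requires a finitely generated maximal pro-$2$ Galois group, and we do not use it.

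The proof draws on several older ideas. We specialize the Galois action on the pro-$2$ fundamental group of $\PP\setminus\{0,1,\infty\}$ studied by Ihara [I], as Wickelgren did for Massey products [Wi]. Section 4 follows the local-global method of [E]. The cancellation in section 5 is in the spirit of Shafarevich's shrinking procedure ([NSW], Chapter IX). Section 6 adapts the construction of valuations from rigid elements ([W], [AEJ]) and the definable topologies of [K]. Its use of Ramsey theory for multiplicative subgroups has precedents in [T] and [P].

Section 2 contains two lemmas on pro-$2$ groups. In section 3 we derive an additive relation in any field that omits a quotient of $A$ and a quotient of $W$, and in section 4 we treat algebraic extensions of global fields. Section 5 constructs covers of the line by means of Ramsey's theorem. Section 6 uses them to produce a valuation. The main theorems are in section 7.

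\section{Notation, terminology and preliminaries}

We write $\dot F=F\setminus\{0\}$, $G_F$ for the absolute Galois group and $G_F(2)$ for its maximal pro-$2$ quotient. The field $F$ is \emph{rigid} if, for each $a\notin\pm F^2$, the form $x^2+ay^2$ represents only the square classes of $1$ and $a$. Thus $F$ is nonrigid if and only if some $t\in F$ satisfies
\begin{equation}\label{t}
t\notin\pm F^2,\qquad 1-t\notin F^2\cup -tF^2 .
\end{equation}
A field with at most two square classes is rigid. All free products are pro-$2$, and $D_\infty=\Z/2\Z*\Z/2\Z$.

Fix a finite quotient $P_1$ of $A$ and a finite quotient $P_2$ of $W$. Fix $n\ge1$ such that $P_1$ is a quotient of $\Z/2^n\Z*\Z/2\Z$. Call a profinite group \emph{thin} if neither $P_1$ nor $P_2$ is a quotient of it, and call $F$ thin if $G_F$ is. We shall prove that thin fields are rigid.

Thinness and rigidity are first-order properties, so they are unchanged on passing to an $\aleph_1$-saturated elementary extension. In such a field, countably many first-order conditions can be satisfied whenever each finite set of them can. We refer to this as \emph{saturation}.

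\begin{Lem}
Let $U$ be a free product of finitely many procyclic groups. A thin closed subgroup $H$ of $U$ is procyclic, or is a free product of two cyclic groups of order less than $2^n$.
\end{Lem}
\begin{proof}
Suppose $H$ has three independent quadratic characters. They extend to an open subgroup $U'\supseteq H$, which is again a free product of procyclic groups [BNW]. Every character of $U'$ is a sum of characters supported on single factors, so three of the latter are independent on $H$. They define a map $U'\to W$ that is surjective on $H$, a contradiction. Hence $H$ has at most two generators.

By the Kurosh theorem for finitely generated subgroups of free pro-$2$ products [HR], $H$ is a free product of at most two procyclic groups. If there are two and one has order at least $2^n$, then $H$ maps onto $P_1$.
\end{proof}

\begin{Lem}
Let $\Lambda_0$ be a finite quotient of a finitely generated pro-$2$ group $\Lambda$. There is a finite intermediate quotient $\Lambda\to\Lambda_1\to\Lambda_0$ such that every thin subgroup of $\Lambda_1$ has the same image in $\Lambda_0$ as some thin closed subgroup of $\Lambda$.
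\end{Lem}
\begin{proof}
Otherwise choose a counterexample $H_j$ in each member of a cofinal sequence of finite quotients. Along a subsequence, the images of the $H_j$ in each finite quotient stabilize. They define a closed subgroup $H$. All its finite images are thin, so $H$ is thin. Its image in $\Lambda_0$ is that of $H_j$ for large $j$, a contradiction.
\end{proof}

\section{The line minus three points}

Let $\mathcal G$ be the maximal pro-$2$ quotient of $\pi_1(\operatorname{Spec}\Z[1/2])$. It is the Galois group of the maximal $2$-extension of $\Q$ unramified outside $2$ and $\infty$. By Markshaitis [M], $\mathcal G\cong A$, and its involutions are the complex conjugations. Let $\Gamma$ be the image of $G_F\to\mathcal G$ and $F_\infty$ the fixed field of the kernel. Then $F_\infty$ contains all $2$-power roots of unity. Let $\chi:\Gamma\to\Z_2^\times$ be the cyclotomic character.

Let $Y_0=\PP\setminus\{0,1,\infty\}$, with coordinate $s$, and let $\Pi$ be the pro-$2$ fundamental group of $Y_0$ over $\Z[1/2]$. It is an extension of $\mathcal G$ by the geometric pro-$2$ fundamental group, which is free of rank $2$ ([SGA1], XIII; [I]). Each $t\in Y_0(F)$ gives a lift $\rho_t:G_F\to\Pi$ of $G_F\to\mathcal G$.

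The preimage in $\Pi$ of a subgroup of order $2$ is the pro-$2$ fundamental group of $Y_0$ over $\mathbb R$. This is $W$, generated by complex conjugations $r_0,r_1,r_2$ at points of $(-\infty,0)$, $(0,1)$, $(1,\infty)$. The product $r_1r_2$ generates an inertia group at $1$. The quadratic characters defined by $s$, $s(s-1)$, $1-s$ are dual to $r_0,r_1,r_2$.

\begin{Lem}
If $F$ is thin and nonrigid, then $\Gamma\cong\Z_2$ or $\Gamma\cong D_\infty$.
\end{Lem}
\begin{proof}
By Lemma 2.1 we need only exclude $|\Gamma|\le2$. In that case take $t$ as in \eqref{t}. Then $H=\rho_t(G_F)$ is a thin subgroup of $W$. The classes of $-1,t,1-t$ span a space of dimension at least $2$, so $H$ is not procyclic. Hence $H$ is generated by two involutions, each conjugate to some $r_j$. This makes one of $t$, $t(t-1)$, $1-t$ a square, contrary to \eqref{t}.
\end{proof}

\emph{Until the end of section 6, $F$ is thin and $\Gamma\cong\Z_2$ or $D_\infty$.} There are four cases.
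\begin{enumerate}
\item[(I)] $\Gamma\cong\Z_2$ and $\chi(\Gamma)$ is infinite.
\item[(II)] $\Gamma\cong\Z_2$ and $\chi=1$.
\item[(III)] $\Gamma\cong\Z_2$ and $\chi(\Gamma)=\{\pm1\}$.
\item[(IV)] $\Gamma\cong D_\infty$.
\end{enumerate}
In (I)--(III), let $\sigma$ generate $\Gamma$ and put $E=F(i)$, where $i^2=-1$. In (IV), put $E=F$. A bar denotes the conjugation of $E/F$, trivial if $E=F$, and $\Gamma_E$ is the image of $G_E$ in $\Gamma$. Set
\[ T_N=\dot E^{2^N},\qquad J_N=\dot E\cap\dot F_\infty^{2^N},\qquad T=\bigcap_N T_N,\qquad J=\bigcap_N J_N. \]
Note that $x^2\in J_{N+1}$ if and only if $x\in J_N$. The group $J_N/T_N=H^1(\Gamma_E,\mu_{2^N})$ is finite, so $J_N$ is definable.

The subgroup $\pm\dot E^2$ has index $2$ in $J_1$. Let $\varphi:J_1\to\{\pm1\}$ be the character with this kernel, and let $J^\pm$, $J_N^\pm$ be its fibers in $J$, $J_N$. Each $J_N^-$ is nonempty, since a cocycle can be prescribed freely on the generators of $\Gamma_E$. In (IV), $\Gamma$ is generated by two complex conjugations $\iota_1,\iota_2$. For $x\in J_1$ put $\sgn_j(x)=\iota_j(\sqrt x)/\sqrt x$. Then $\varphi=\sgn_1\sgn_2$.

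\begin{Lem}
Suppose $\Gamma\cong\Z_2$. Let $\Delta,\Sigma\subset\PP(E)$ be disjoint nonempty finite sets, stable under conjugation, with $|\Delta|=2$. Let $Y=\PP\setminus(\Delta\cup\Sigma)$ and $y\in Y(F)$. Let $\pi$ be the geometric pro-$2$ fundamental group of $Y$ at $y$. Let $X$ be the set of points above $\Sigma$ in the universal geometric pro-$2$ cover of $\PP\setminus\Delta$, pointed at $y$.

Assume that $G_{F_\infty}$ acts on $\pi$ by inner automorphisms and acts trivially on $X$, and that $\Gamma$ acts freely on $X$. Then $G_{F_\infty}$ acts trivially on $\pi$. Consequently, if $f\in E(s)$ is a unit on $Y$ with $f(y)=1$, all finite nonzero values of $f$ on $\Delta\cup\Sigma$ lie in $J$.
\end{Lem}
\begin{proof}
Let $\rho:G_F\to\operatorname{Aut}(\pi)\times\Gamma$ be the natural map. As $\pi$ has trivial center, $\pi\cdot\rho(G_F)$ is an extension of $\Gamma$ by $\pi$. Let $R$ be the kernel of the map $\pi\to\Z_2$ obtained by filling in $\Sigma$. It is free on inertia generators indexed by $X$, so $H^1(R,\Ft)=C(X,\Ft)$, the continuous functions on $X$.

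Since $\pi/R$ acts freely on $X$, we have $\rho(G_{F_\infty})\subseteq R$. Thus $\Phi=R\cdot\rho(G_F)$ is an extension of $\Gamma$ by $R$, and
\[ H^2(\Phi,\Ft)=H^1(\Gamma,C(X,\Ft))=0, \]
because $\Gamma$ acts freely on $X$. So $\Phi$ is a free pro-$2$ group. Its thin subgroup $\rho(G_F)$ is procyclic, and therefore maps isomorphically onto $\Gamma$. This proves the first claim.

It follows that $G_{F_\infty}$ fixes every inertia subgroup of $\pi$. Hence it fixes every point above $\Delta\cup\Sigma$ in the pointed universal cover of $Y$. Evaluating the roots $f^{1/2^N}$ at these points gives the second claim.
\end{proof}

\begin{Prop}
If $t\in J^-$, then $1-t\in J$. In case {\rm(IV)}, $\sgn_j(t)$ and $\sgn_j(1-t)$ are not both $-1$.
\end{Prop}
\begin{proof}
First suppose $\Gamma\cong\Z_2$, and let $\tau$ generate $\Gamma_E$. Then $\chi(\tau)\equiv1\pmod4$. For $z\in J$, the element $\tau$ acts on the compatible systems of $2$-power roots of $z$ by an affine map $x\mapsto\chi(\tau)x+\kappa$ of $\Z_2$. The class of $\kappa$ embeds $J/T$ in $\Z_2/(\chi(\tau)-1)$, and $\Gamma_E$ acts freely exactly when $z\notin T$. The class of $t$ is a unit. If $E=F$, apply Lemma 3.2 with $\Delta=\{0,\infty\}$, $\Sigma=\{1\}$, $y=t$ and $f=(s-1)/(t-1)$.

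If $E\ne F$, conjugation acts on $\Z_2/(\chi(\sigma)^2-1)$ as $\chi(\sigma)\equiv3\pmod 4$. So $z=\bar t/t$ has class twice a unit, and $z\notin T$. Write $z=(x-i)/(x+i)$ with $x\in F$. Apply Lemma 3.2 with $\Delta=\{\pm i\}$, $\Sigma=\{\infty\}$, $y=x$. Over $E$ this pointed curve is $(Y_0,z)$, so $\rho_z(G_{F_\infty})=1$.

The curve $\PP\setminus\{0,1,\infty,z\}$ is the fiber at $z$ of the standard family over $Y_0$, which has good reduction over $\Z[1/2]$. Hence the outer action on its geometric pro-$2$ fundamental group factors through $\rho_z$. Over $E$ this curve is isomorphic to $\PP\setminus\{0,\infty,t,\bar t\}$. We may therefore apply Lemma 3.2 with $\Delta=\{0,\infty\}$, $\Sigma=\{t,\bar t\}$, $y=1$ and $f=(s-t)/(1-t)$.

In case (IV), form $R$, $X$ and $\Phi\subseteq\Pi$ for $(Y_0,t)$ as before. Say $\sgn_1(t)=1$ and $\sgn_2(t)=-1$. Then $\iota_1\iota_2$ acts on $X\cong\Z_2$ by an odd translation. The computation in Lemma 3.2 shows that the preimage $\Phi_+$ of $\langle\iota_1\iota_2\rangle$ in $\Phi$ is free of rank $2$.

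Modulo $R$, the preimage of $\langle\iota_j\rangle$ in $\Pi$ is dihedral. Its two classes of involutions are represented by $r_0$ and by $r_1\equiv r_2$. Hence $\iota_2$ lifts to an involution in $\Phi$, and $\iota_1$ lifts to two involutions in $\Phi$ whose product is an inertia generator. These three generate $\Phi$, as $\Gamma$ is transitive on $X$. The resulting surjection $W\to\Phi$ maps a free subgroup of rank $2$ and index $2$ onto $\Phi_+$, so it is an isomorphism.

By Lemma 2.1, $\rho_t(G_F)\cong D_\infty$, and it maps isomorphically onto $\Gamma$. We get $1-t\in J$ as before. Finally, the involution of $\rho_t(G_F)$ above $\iota_j$ is a complex conjugation at a real point, where $s$ and $1-s$ are not both negative.
\end{proof}

We shall use the proposition in the following form:
\begin{equation}\label{star}
a,b\in J,\quad\varphi(a)\ne\varphi(b)\quad\Longrightarrow\quad a\pm b\in J.
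\end{equation}
In (IV), if moreover $\sgn_j(a)=1$ and $\sgn_j(b)=-1$, then $\sgn_j(a-b)=1$. Applying the proposition in a saturated extension of $F$ also gives:
\begin{equation}\label{level}
\text{for every $M$ there is an $N$ with } 1-J_N^-\subseteq J_M.
\end{equation}

\section{Algebraic extensions of global fields}

\begin{Prop}
Suppose $F$ is algebraic over a global field. Then $F$ is rigid, and one of the following holds.
\begin{enumerate}
\item[(a)] $G_F(2)=\Gamma$.
\item[(b)] We are in case {\rm(I)}, $F$ has four square classes, and $F$ is $2$-henselian at a place of odd residue characteristic whose value group is not $2$-divisible.
\end{enumerate}
In case {\rm(IV)}, $F$ has exactly two orderings, and they induce $\sgn_1$ and $\sgn_2$.
\end{Prop}
\begin{proof}
For a place $v$, let $F_v$ be the union of the completions of the global subfields of $F$. Let $S$ be the set of places with $\Br(F_v)[2]\ne0$. A real place gives an involution in $\Gamma$, so it occurs only in (IV).

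If $v\in S$ is finite, the degree of $F_v$ over a local field has finite $2$-part. Then $F_v(i)$ has only finitely many $2$-power roots of unity, and we are in (I). The place $v$ is not dyadic. Indeed, $G_{\Q_2}\to\mathcal G$ is surjective because $-1$ and $2$ are independent modulo squares in $\Q_2$, so a dyadic $v$ would make $\Gamma$ open in $\mathcal G$. Thus $G_{F_v}(2)\cong\Z_2\rtimes\Z_2$.

Suppose $S$ contains two finite places $v,v'$. Let $c$ generate the $2$-power roots of unity in $E$. Then $c\in J^-$ and $J_M=\langle c\rangle T_M$. Take $M$ large and $N\ge M$ as in \eqref{level}. Choose $x\in F$ very small at $v$ and very large at $v'$, and write $1-cx^{2^N}\in c^jT_M$. At $v$ we find $c^j=1$, and at $v'$ we find $c^j=-c$. This is impossible, as $c$ has order at least $4$.

Each ordering of $F$ induces $\sgn_1$ or $\sgn_2$ on $J_1$. Suppose two orderings induce the same one. Take $N$ as in \eqref{level} for $M=1$, and $c\in J_N^-$ positive at both orderings. Choose $x$ very small at one and very large at the other. Then $1-cx^{2^N}\in J_1$ has different signs at the two orderings, a contradiction.

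So $S$ consists of at most one finite place or at most two real places. The Hasse principle, passed to the direct limit, embeds $\Br(F)[2]$ in $\bigoplus_{v\in S}\Br(F_v)[2]$. Weak approximation shows that $\dot F$ maps onto $\prod_{v\in S}\dot F_v/\dot F_v^2$. For a suitable free pro-$2$ group $\mathfrak F$, there is therefore a map
\[ \Bigl(\mathop{\ast}_{v\in S}G_{F_v}(2)\Bigr)*\mathfrak F\longrightarrow G_F(2) \]
that is bijective on $H^1$ and injective on $H^2$. Such a map is an isomorphism ([NSW], (1.6.15)).

Since $G_F(2)$ is thin and maps onto $\Gamma$, it is $\Z_2$, or $D_\infty$ with two real places, or $G_{F_v}(2)$ with $v$ finite. This gives (a) or (b). These three groups are metacyclic, while $G_1$ and $G_2$ are not. So $F$ is rigid by [GLMS], Theorem 5.1.
\end{proof}

\emph{In sections 5 and 6, $F$ has characteristic $0$}, and $k$, $k'$ are the fields of algebraic numbers in $F$, $E$. The field $k$ is thin and has the same group $\Gamma$, so Proposition 4.1 applies to it. In particular $G_k(2)$ is finitely generated.

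In alternative (a), $\dot k'\subseteq J$. In alternative (b), the units of $k'$ lie in $J$ and its principal units lie in $T$. An element $\varpi\in k$ whose value is positive and not divisible by $2$ then lies outside $J_1$. In both alternatives, $\dot k'=\dot k\,(k'\cap J)$ and $k'$ meets $J^-$.

If $E\ne F$, then $k(i)$ embeds in a cyclic quartic extension of $k$. So $-1$ is a sum of two squares in $k$.

\section{Covers of the line built from blocks}

Let $b_1,b_2,\dots$ be distinct elements of $k$. A \emph{block} is a set of indices $I=\{m_1<\dots<m_{2L}\}$, where $L$ is to be chosen. We write $I<I'$ if every index in $I$ precedes every index in $I'$. Put
\[ f_I(s)=\prod_{l=1}^{2L}(s-b_{m_l})^{(-1)^{l+1}},\qquad h_I(s)=f_I(s-i). \]
Let $B_1,\dots,B_r$ be procyclic pro-$2$ groups with generators $y_j$. Each is declared either \emph{split}, with $G_k$ acting through $\chi$, or \emph{constant}, with trivial action. Constant groups are allowed only in case (III). Let $Q$ be a finite quotient of $B_1*\dots*B_r$ on which $G_k$ acts, and suppose $Q$ maps onto $\prod_jB_j/2^{N_j}$.

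\begin{Prop}
After passing to an infinite subsequence of $(b_m)$, there is an $L$ with the following property. For all blocks $I_1<\dots<I_r$ and all $u\in F\setminus k$, the map $G_F\to G_k(2)$ lifts to $Q\rtimes G_k(2)$, with components $\kappa_j:G_F\to B_j/2^{N_j}$ as follows.
\begin{enumerate}
\item If $B_j$ is split, $\kappa_j$ is a Kummer cocycle of $f_{I_j}(u)$.
\item If $B_j$ is constant, $\kappa_j$ restricts on $G_E$ to the Kummer character of $h_{I_j}(u)/\overline{h_{I_j}(u)}$. Modulo $2$ it is the square class of $\Nm_{E/F}h_{I_j}(u)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $S$ consist of the points $b_m$ and, in case (III), the points $b_m\pm i$. We call $m$ the index of these points. Let $\pi$ be the limit of the geometric pro-$2$ fundamental groups of $\mathbb A^1$ minus finite subsets of $S$. Use the tangential base point given by $k(s)\subset k((1/s))$. The group $\pi$ is free on inertia generators $x_a$, $a\in S$, and $G_k$ acts on it through $G_k(2)$. For $g$ in a fixed finite generating set of $G_k(2)$, write
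\[ g(x_a)=w^{-1}x_{ga}^{\chi(g)}w,\qquad w=w(g,a). \]
Expand each $w$ in $\Ft[[\pi]]$ as a series in the elements $x_{a'}-1$.

Choose $e$ such that the $e$th power of the augmentation ideal of $\Ft[Q]$ vanishes. By Ramsey's theorem, we may pass to a subsequence on which the coefficient in $w(g,a)$ of each monomial of degree less than $e$ depends only on the following data: $g$; the kinds ($b$, $b+i$ or $b-i$) of $a$ and of the successive points in the monomial; and the order relations among their indices. Let $L\ge e$ be a power of $2$.

Define $\rho:\pi\to Q$ as follows. Let $m$ be the $l$th index of $I_j$ and $\epsilon=(-1)^{l+1}$. Send $x_{b_m}$ to $y_j^\epsilon$ if $B_j$ is split, and $x_{b_m\pm i}$ to $y_j^{\pm\epsilon}$ if $B_j$ is constant. Send all other generators to $1$.

Let $a$ have index in $I_j$, and let $j'\ne j$. Divide $I_{j'}$ into $L$ consecutive pairs. Consider a monomial of degree less than $e$, with nonzero image, that involves exactly $d\ge1$ of these pairs. Moving them, in order, to any $d$ of the $L$ pairs changes neither its coefficient in $w(g,a)$ nor its image in $\Ft[Q]$. As $\binom Ld$ is even, all such monomials cancel.

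Doing this for each $j'\neq j$ shows that $\rho(w(g,a))$ lies in $\Ft[\langle y_j\rangle]$, hence in $\langle y_j\rangle$. So $\rho(gx_a)=\rho(x_{ga})^{\chi(g)}=g\rho(x_a)$, and $\rho$ is $G_k$-equivariant. It therefore extends to a map from the arithmetic fundamental group to $Q\rtimes G_k(2)$, which we specialize at $u$. The components are identified by their ramification and by $f_I(\infty)=h_I(\infty)=1$.
\end{proof}

\begin{Prop}
There is an $N_0\ge n$ such that each statement below holds for all blocks $I_1<I_2<I_3$ and all $u\in F\setminus k$, after a suitable choice of infinite subsequence and of $L$. Here $N$ is given in advance, and $f_j=f_{I_j}(u)$.
\begin{enumerate}
\item The elements $f_1,f_2,f_3$ are dependent modulo $\dot F^2$.
\item In {\rm(II)--(IV)}, $f_1$ and $f_2$ generate a cyclic subgroup of $\dot F/{\pm\dot F^{2^N}}$.
\item In {\rm(I)}, if $N\ge N_0$, $f_1\in J_N\setminus\dot F^2$ and $f_2\in\dot F^2$, then $f_2\in J_{N+1}$.
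\item In {\rm(III)}, if $h_{I_1}(u)\in J_n$ and $\Nm h_{I_1}(u)\notin\dot F^2$, then $f_2\in J_{N+1}$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1). Take three split groups $\Z/2\Z$, and $Q$ mapping onto $P_2$ and $(\Z/2\Z)^3$. Independence of the $f_j$ would make $G_F\to Q$ surjective.

(2). Take $B_1=B_2=\Z_2$, both split, and $\Lambda=(B_1*B_2)\rtimes\{\pm1\}\cong W$. By Lemma 2.1, a thin closed subgroup of $\Lambda$ meets $B_1*B_2$ in a procyclic group. Apply Lemma 2.2 with $\Lambda_0=(\Z/2^N\Z)^2\rtimes\{\pm1\}$, and let $Q$ be the image of $B_1*B_2$ in $\Lambda_1$. Then $(\kappa_1,\kappa_2)$ has cyclic image on $G_{F(i)}$. The kernel of $\dot F/\dot F^{2^N}\to F(i)^\times/F(i)^{\times2^N}$ is generated by $-1$, and (2) follows.

(3) and (4). Let $B_2=\Z/2^{N+1}\Z$ be split. In (3), let $B_1=\Z/2^N\Z$ be split. In (4), let $B_1=\Z/2^n\Z$ be constant. Let $\sigma$ act on $B_1$ as $\lambda$, so that $\lambda=\chi(\sigma)$ or $\lambda=1$. Put $s_e=1+\lambda+\dots+\lambda^{e-1}$, and let $d$ be the least power of $2$ such that $s_d$ kills $B_1$. In (4), $d=2^n$. In (3), no $s_e$ is zero, so we can choose $N_0$ to ensure $d\ge2^n$. The group $\bar\Gamma=\Gamma/\Gamma^d$ acts on both $B_j$. Put
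\[ \Lambda=(B_1*B_2)\rtimes\bar\Gamma,\qquad \Lambda_0=(B_1\times B_2)\rtimes\bar\Gamma, \]
and choose $Q$ by Lemma 2.2 as before.

By hypothesis $\kappa_1$ factors through $\Gamma$, and $\kappa=\kappa_1(\sigma)$ is odd. The image of $G_F$ in $B_1\rtimes\bar\Gamma$ is generated by $\sigma'=y_1^\kappa\sigma$. In the affine action on $B_1$,
\[ (\sigma')^e(x)-x=s_e\bigl((\lambda-1)x+\kappa\bigr), \]
and the second factor is odd. So $\langle\sigma'\rangle$ has order $d$ and acts freely on $B_1$.

The kernel of $\Lambda\to B_1\rtimes\bar\Gamma$ is the free product of the conjugates of $B_2$ by $B_1$, and $\langle\sigma'\rangle$ permutes these factors freely. Hence the preimage of $\langle\sigma'\rangle$ in $\Lambda$ is the free product of $\langle\sigma'\rangle$ and some copies of $B_2$. By Lemma 2.1, a thin closed subgroup of it that maps onto $\bar\Gamma$ is procyclic.

Thus the image of $G_F$ in $\Lambda_0$ is cyclic, generated by the image of an element $g$ above $\sigma$. Now $\kappa_1(g^d)=0$ and
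\[ \kappa_2(g^d)=\bigl(1+\chi(\sigma)+\dots+\chi(\sigma)^{d-1}\bigr)\kappa_2(g)=0. \]
Indeed, in (3) the sum is divisible by $2^N$ and $\kappa_2(g)$ is even, and in (4) the sum is zero. So the image of $G_F$ maps isomorphically onto $\bar\Gamma$. Therefore $\kappa_2$ vanishes on $G_{F_\infty}$, which means $f_2\in J_{N+1}$.
\end{proof}

\begin{Cor}
Let $u\in F\setminus k$. The elements $u-b$, $b\in k$, lie in finitely many square classes. In {\rm(II)--(IV)} they lie in finitely many classes modulo $\dot F^{2^N}$, for every $N$.
\end{Cor}
\begin{proof}
Take the least $N$ for which this fails. Choose $(b_m)$ so that the $u-b_m$ are all congruent modulo $\dot F^{2^{N-1}}$ and pairwise incongruent modulo $\dot F^{2^N}$. By varying the last index of a block $I$, we can make $f_I(u)$ avoid any finite subset of $\dot F^{2^{N-1}}/\dot F^{2^N}$. Choosing the blocks successively in this way contradicts Proposition 5.2(1) or (2).
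\end{proof}

The next result turns information at one fixed level into information at all levels.

\begin{Prop}
Let $y\in F$ satisfy $1+ky\subseteq J_{N_0}\cap\dot F^2$. In case {\rm(III)}, assume also that $1+k'y\subseteq J_n^+$. Then $1+ky\subseteq J$.
\end{Prop}
\begin{proof}
We may assume $y\ne0$, so that $y\notin k$. Suppose $1+ky\subseteq J_N$ with $N\ge N_0$. The hypotheses are unchanged when $y$ is scaled by $\dot k$, so it suffices to show $1+y\in J_{N+1}$.

In (I), take $(b_m)$ and $L$ as in Proposition 5.2(3), and let $c$ generate the $2$-power roots of unity in $k$. In (II) and (IV), take them as in Proposition 5.2(2) for $N+1$, and choose $c\in\dot k\setminus\pm\dot k^2$. In these three cases $c\in J$, and we define $p\in k$ by $(p-b_1)/(p-b_2)=c$.

In (III), the function $b\mapsto(b^2+1)\dot k^2$ on $k$ is not constant, because $-1$ is a sum of two squares. Its periods form a proper subgroup of the divisible group $k$, so this subgroup has infinite index. Start with a sequence in distinct cosets, and extract $(b_m)$ as in Proposition 5.2(4). Then there is a $p\in k$ such that $((p-b_1)^2+1)/((p-b_2)^2+1)$ is not a square.

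Discarding terms with $m\ge3$, we may assume that $b_m\ne p$ and that the class of $p-b_m$ modulo $\dot k^{2^{N+1}}$ is constant for $m\ge3$. In (III) we arrange the same for $p-b_m-i$ in $k'$. Put $I_1=\{1,\dots,2L\}$ and $I_2=\{2L+1,\dots,4L\}$. Let $I_2'$ be $I_2$ with $4L$ replaced by $4L+1$.

Let $u$ be the image of $y$ under the M\"obius transformation taking $0,\infty,-1$ to $p,b_{4L},b_{4L+1}$. For $a\in k'\setminus\{p\}$,
\[ u-a=(p-a)\,\frac{1+\beta_ay}{1+\beta y}, \]
where $\beta\in k$ and $\beta_a\in k(a)$. Moreover $\beta_a=0$ for $a=b_{4L}$, and $\beta_a=1$ for $a=b_{4L+1}$.

Hence $f_{I_2}(u)$ and $f_{I_2'}(u)$ are squares. In (I), (II) and (IV), we have $f_{I_1}(u)\in c\,(J_N\cap\dot F^2)$. In (III), $h_{I_1}(u)$ lies in $J_n$ and has nonsquare norm.

It follows that $f_{I_2}(u)$ and $f_{I_2'}(u)$ lie in $J_{N+1}$. In (I) and (III) this is Proposition 5.2(3) and (4). In (II) and (IV), part (2) shows that each is a power of $f_{I_1}(u)$ modulo $\pm\dot F^{2^{N+1}}$, and the exponent is even because $c\notin\pm\dot F^2$. The quotient $f_{I_2}(u)/f_{I_2'}(u)$ lies in $(1+y)\dot k^{2^{N+1}}$, so $1+y\in J_{N+1}$.
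\end{proof}

\section{Construction of a valuation}

In the next two lemmas $F$ is $\aleph_1$-saturated. Recall that $k$ is countable. Put
\[ \M=\{x\in\dot E\setminus J: 1+x\in J\}. \]

\begin{Lem}
If $\M$ is empty, then $F$ is rigid.
\end{Lem}
\begin{proof}
The hypothesis says that $E_1=J\cup\{0\}$ is a subfield of $E$. It contains $k$, since in alternative (b) we would have $\varpi\in\M$. We show that $F\subseteq E_1$.

In (II)--(IV), let $u\in F\setminus k$. Corollary 5.3 and saturation give $a\ne b$ in $E_1$ with $(u-a)/(u-b)\in T$. Hence $u\in E_1$.

In (I), saturation gives a power $m$ of $2$ such that $x^m+k\subseteq J_{N_0}\cup\{0\}$ for all $x\in F$. Let $u=x^m\notin k$. The elements $u+w$, $w\in k$, lie in finitely many classes modulo $\dot F^{2^{N_0}}$. Gallai's theorem says that a finite coloring of a $\Q$-vector space contains a monochromatic homothetic copy of any finite set. So for each finite set of elements $a\in k$, there are $w\in k$ and $\varepsilon\in\dot k$ such that $u+w$ and all the $u+w+\varepsilon a$ lie in one class.

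By saturation there are $w$ and $\varepsilon\ne0$ in $E_1\cap F$ such that $y=\varepsilon/(u+w)$ satisfies $1+ky\subseteq\dot F^{2^{N_0}}$. Proposition 5.4 gives $y\in E_1$, so $u\in E_1$. As the $m$th powers span $F$ over $\Q$, we get $F\subseteq E_1$.

Thus $\dot F/\dot F^2=H^1(\Gamma,\Ft)$, which has order $2$ in (I)--(III). In (IV), let $a\notin\pm F^2$, and choose $j$ with $\sgn_j(a)=1$. By Proposition 3.3, $\sgn_j(1+ax^2)=1$ for all $x$. So $1+ax^2\in\dot F^2\cup a\dot F^2$.
\end{proof}

\begin{Lem}
If $\M$ is not empty, then $F$ has a valuation ring $O\ne F$ with a nonzero ideal $\fa_F$ such that $1+\fa_F\subseteq\dot F^2$.
\end{Lem}
\begin{proof}
\emph{Step 1: multipliers of $\M$.} By \eqref{star}, $1+\M\subseteq J^+$. The elements $x$ and $1/x$ cannot both lie in $\M$, since $x=(1+x)/(1+1/x)$. Let $\mathcal P=\{t\in J:t\M\subseteq\M\}$, a monoid stable under conjugation. The identity
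\begin{equation}\label{id}
1+tx=t(1+x)+(1-t)
\end{equation}
and \eqref{star} show that $t\in\mathcal P$ whenever $t,1-t\in J$ and $\varphi(t)\ne\varphi(1-t)$. In particular $\mathcal P$ contains
\[ \mathcal C=\{t\in J^-:1-t\in J^+\}. \]
For every $t\in J^-$, either $t$ or $1/t$ lies in $\mathcal C$. Fix $c\in\mathcal C\cap k'$.

For $a\in k'\cap J$, one of $a$, $ca$ lies in $J^-$. Hence some $b\in\{1,c,1/a\}$ satisfies $b\in\mathcal P$ and $ab\in\mathcal P$. Writing $a=(ab)\bar b/(b\bar b)$ gives
\begin{equation}\label{kP}
\dot k'\subseteq\dot k\,\mathcal P.
\end{equation}

\emph{Step 2: there is a $\mu$ with $\dot k'\mu\subseteq\M$.} In alternative (a), take $x\in\M$, say $x\notin J_{N_1}$. Consider the conditions $\mu\notin J_{N_1}$ and $1+a\mu\in J_N$, for all $a\in k'$ and all $N$. Any finite set of them is satisfied by $x$ times a product of elements $b$ from Step 1. Saturation gives $\mu$.

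In alternative (b), $\varpi$ has order $2^N$ modulo $J_N$. As $k'$ is countable, we can choose $e\in\Z_2$ such that no element of $\dot k'$ is congruent to $\varpi^e$ modulo every $J_N$. Any finite set of the conditions $\mu\in\varpi^eJ_N$ and $1+a\mu\in J_N$ is satisfied by a high power of $\varpi$. Saturation again gives $\mu$.

\emph{Step 3: an additive group.} Put
\[ \fb=\{y\in E:1+k'y\subseteq J\},\qquad \fb^+=\{y\in E:1+k'y\subseteq J^+\}. \]
Both are stable under $k'$ and conjugation, and $\mu\in\fb^+$. We claim that
\begin{equation}\label{b}
\fb^++\fb^+\subseteq\fb,\qquad \mathcal C\fb^+\subseteq\fb,\qquad \fb\cap\mu\fb\subseteq\fb^+,\qquad \mu\fb^+\subseteq\fb^+.
\end{equation}
The first inclusion follows from \eqref{star} and
\[ 1+y+y'=c\Bigl(1+\frac yc\Bigr)+(1-c)\Bigl(1+\frac{y'}{1-c}\Bigr). \]
The second follows from \eqref{star} and \eqref{id}.

For the third, suppose $w\in\fb\cap\mu\fb$ and $1+w\in J^-$. Then $w\in J$, and $t=-1/w$ satisfies $\varphi(t)\ne\varphi(1-t)$. So $t\in\mathcal P$. Also $-w/\mu\in\M$. Hence $1/\mu\in\M$, which is impossible.

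For the fourth, let $y\in\fb^+$ and $x\in\dot k'\mu$. Both $c(1+y)$ and $c/(1-x)$ lie in $\mathcal C$, and $x/c^2\in\M$. Hence $x'=x(1+y)/(1-x)\in\M$, and $1+xy=(1-x)(1+x')\in J^+$.

Put $\nu=\mu\bar\mu\in F$ and $\fa=\bigcap_{j\ge0}\nu^j\fb^+$. By the last two inclusions of \eqref{b},
\[ \fa=\bigcap_{j,l\ge0}\mu^j\bar\mu^l\fb. \]
By the first two, $\fa$ is a $k'$-vector space with $\mathcal C\fa\subseteq\fa$. Consequently, for each $t\in J$, either $t\fa\subseteq\fa$ or $t^{-1}\fa\subseteq\fa$. Also $(1+z)^{\pm1}\fa\subseteq\fa$ for $z\in\fa$, since $c(1+z)^{\pm1}\in\mathcal C$.

The set $\fa$ is defined by countably many conditions, and $\nu^{-1}\fa\subseteq\fa$. All positive powers of $\nu$ lie in $\fb^+$, so $\fa_F=\fa\cap F$ is nonzero by saturation.

\emph{Step 4: $1+\fa_F\subseteq\dot F^2$.} Let $y\in\fa_F$. We know that $1+y\in\pm\dot E^2$, which suffices if $i\in F$.

If $E\ne F$, write $-1=a^2+b^2$ in $k$. Norms of elements of $1+\fa\subseteq\dot E^2$ are squares in $F$, so $\Nm(1+y/2+iay/2)=w^2$ with $w\in F\cap J$. We have $w^{-2}\fa\subseteq\fa$, and one of $w^{\pm1}$ preserves $\fa$. So $w^{-1}\fa\subseteq\fa$. Therefore
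\[ 1+y=w^2\,\Nm\bigl(1+iby/2w\bigr)\in\dot F^2. \]

In (IV), suppose $t=1+y\in-\dot F^2$. Let $a\in k\setminus\{1\}$ be positive in the first ordering and negative in the second. Then $\sgn_1(a-t)=1$ by the sign rule following \eqref{star}. Since $a-t\in(a-1)J^+$, it follows that $\sgn_2(a-t)=-\sgn_1(a-1)$. Choose two such elements, with $a<1<a'$ in the first ordering and $a<a'$ in the second. Then $a-t$ has signs $(+,+)$ and $a'-t$ has signs $(+,-)$. The sign rule gives $\sgn_2(a-a')=1$, a contradiction.

\emph{Step 5: powers of fixed exponent.} Call $z\in E$ \emph{good} if $1+z\in J_{N_0}^+$ and, when $z\in F$, also $1+z\in\dot F^2$. This is a first-order condition, and all elements of $\fa$ are good. If $t\in\bigcap_N\dot F^{2^N}$ and $y,y'\in\fa$, then $ty$ or $y'/t$ is good. By saturation, the same holds for all $t\in\dot F^m$, for some power $m$ of $2$. So for each $x\in\dot F$, either all of $x^m\fa$ or all of $x^{-m}\fa$ is good.

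Suppose all of $x^m\fa$ is good. We show that $x^m\fa_F\subseteq\fa_F$. As $x^m\fa_F$ is stable under $\nu^{-1}$, it suffices to prove $\nu z\in\fb^+$ for each nonzero $z\in x^m\fa_F$.

If $z\in\dot k'J$, choose $a\in\dot k'$ with $az\in J^-$. Since $-az$ is good, $az\in\mathcal C$. Hence $\dot k'\mu z\subseteq\M$, so $\mu z\in\fb^+$. If $z\notin\dot k'J$, Proposition 5.4 gives $\dot kz\subseteq\M$. Then $\dot k'z\subseteq\M$ by \eqref{kP}, so $z\in\fb^+$. In both cases $\nu z\in\fb^+$ by \eqref{b}.

\emph{Step 6: the ring.} The ring $O=\{x\in F:x\fa_F\subseteq\fa_F\}$ contains $k$, and it contains $x^m$ or $x^{-m}$ for every $x\in\dot F$. So its integral closure $\tilde O$ in $F$ is a valuation ring. If $x\in\tilde O$ and $x^{-m}\in O$, then $x^{-m}$ is a unit of $\tilde O$, hence of $O$. Thus $x^m\in O$ for all $x\in\tilde O$.

Any $x$ is a $\Q$-linear combination of $1$ and the $(x+j)^m$, $0\le j<m$. Hence $O=\tilde O$. Finally, $\fa_F$ is a nonzero $O$-module not containing $-1$. So it is a proper ideal, and $O\ne F$.
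\end{proof}

\begin{Prop}
If $F$ has transcendence degree $1$ over $\Q$, then $F$ is rigid.
\end{Prop}
\begin{proof}
Apply Lemmas 6.1 and 6.2 to a saturated extension $F^*$ of $F$. We may assume that the conclusion of Lemma 6.2 holds. Take a nonsquare $d\in F$, and let $V$ be the set of $x$ for which $1+dx^2$ is a nonzero square. In $F^*$ this is a bounded neighborhood of $0$ for the topology of $O$.

So the sets $aV$, $a\ne0$, form a basis at $0$ for a V-topology in which the squares are a neighborhood of $1$. This is a first-order statement [PZ], so it holds in $F$. Every V-topology comes from an absolute value or a valuation ([EP], Theorem B.1), and valuations of $F$ have finite rank. Hence $F$ has a nontrivial absolute value for which all elements near $1$ are squares.

Let $\hat F$ be the completion. Then $\dot F/\dot F^2$ injects into the square class group of $\hat F$. So $G_{\hat F}(2)\to G_F(2)$ is surjective, and it is injective by Krasner's lemma. Thus $\hat F$ is thin, and it suffices to show that $\hat F$ is rigid. This is clear in the archimedean case.

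Suppose the residue characteristic is not $2$. The residue field is thin and is algebraic over a global or finite field. It is rigid by Lemma 3.1 and Proposition 4.1. So $\hat F$ is rigid by Springer's theorem.

Suppose finally that the valuation $v$ is dyadic, with ring $O_v\subset F$. The group $v(\dot k)$ is not discrete, for otherwise $k$ would have at least eight square classes. Let $x\in O_v$ and $0<\eta<v(2)/2$. Choose infinitely many $\alpha\in k$ with distinct values in $(0,\eta)$. By Corollary 5.3, two of them satisfy $(1+\alpha^2x)(1+\alpha'^2x)=w^2$ with $w\in O_v$. Then
\[ (\alpha+\alpha')^2x\equiv(w+1+\alpha\alpha'x)^2\pmod{2O_v}. \]
So $x$ is a square modulo elements of value at least $v(2)-2\eta$.

Take $\beta\in k$ with $v(2)/4\le v(\beta)<v(2)/2$. Two applications of this fact give $x=x_0^2+\beta^2x_1^2+\beta^4x_2$ with all $x_j\in O_v$. Hence $x$ is a square modulo $2O_v$, and $\hat F$ is perfectoid. Its absolute Galois group is therefore that of a field of characteristic $2$ ([Sc], Theorem 3.7), so $G_{\hat F}(2)$ is free. Being thin, it is procyclic, and $\hat F$ is rigid.
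\end{proof}

\section{Main theorems}

\begin{Thm}
Let $F$ be a field of characteristic not $2$. The following are equivalent.
\begin{enumerate}
\item $F$ is nonrigid.
\item Every finite quotient of $A$ is a Galois group over $F$, or every finite quotient of $W$ is a Galois group over $F$.
\end{enumerate}
\end{Thm}
\begin{proof}
Since $G_1$ is a quotient of $A$ and $G_2$ is a quotient of $W$, (2) implies (1) by [GLMS], Theorem 5.1.

Suppose (1) holds and (2) fails. Then $F$ is thin for some choice of $P_1$ and $P_2$. Choose $t$ as in \eqref{t}, and let $K$ be the relative algebraic closure in $F$ of the subfield generated by $t$. The field $K$ is nonrigid. It is thin because $G_F\to G_K$ is surjective. By Lemma 3.1, it satisfies the standing hypothesis of sections 3--6.

Having more than two square classes, $K$ is not algebraic over a finite field. So it is algebraic over a global field, or it has transcendence degree $1$ over $\Q$. This contradicts Proposition 4.1 or Proposition 6.3.
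\end{proof}

\begin{Cor}
Let $\mathcal S$ be a family of finite groups. The following are equivalent.
\begin{enumerate}
\item Every nonrigid field of characteristic not $2$ realizes a member of $\mathcal S$.
\item $\mathcal S$ contains a quotient of $A$ and a quotient of $W$.
\end{enumerate}
In particular, the finite groups that occur over every nonrigid field are exactly the quotients of dihedral $2$-groups.
\end{Cor}
\begin{proof}
Theorem 7.1 shows that (2) implies (1). For the converse, choose a Sylow $2$-subgroup of $G_\Q$ containing a complex conjugation. It maps onto $\mathcal G\cong A$. Lifting the two free generators, with the involution lifted to an involution, gives a section. So $A$ is an absolute Galois group. So is $W$, which embeds in $A$. The corresponding fields are nonrigid by Theorem 7.1, and (2) follows.

A common finite quotient of $A$ and $W$ has at most two generators and is generated by involutions. By the Burnside basis theorem, it is generated by at most two involutions. Conversely, $D_\infty$ is a quotient of both groups.
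\end{proof}

The groups $D\curlywedge C$ and $D\curlywedge D$, of orders $16$ and $32$, occur only over nonrigid fields ([GLMS], Theorems 3.7, 4.7 and 5.1). This gives the following automatic realization theorem.

\begin{Cor}
Let $P_1$ be any finite $2$-group generated by an involution and one further element. Let $P_2$ be any finite $2$-group generated by three involutions. A field of characteristic not $2$ that realizes $D\curlywedge C$ or $D\curlywedge D$ also realizes $P_1$ or $P_2$.
\end{Cor}

\begin{remark}
The finite quotients in Theorem 7.1 cannot be replaced by $A$ and $W$ themselves. Both groups have an open subgroup mapping onto $\Z_2^2$. For odd $q$, the field $\mathbb F_q(s)$ is nonrigid, but each of its finite extensions has only one $\Z_2$-extension.
\end{remark}

\begin{remark}
We have not determined whether a nonrigid field containing $\sqrt{-1}$ must realize every $2$-group on two generators. Nor have we treated the analogous question for odd primes.
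\end{remark}

\end{document}
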